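\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{defn}{Definition}[section]
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{corollary}[defn]{Corollary}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{question}[defn]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\sdim}{\operatorname{sdim}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pf}{\noindent{\bf\underline{Proof.}}\ }
\newcommand{\rtb}{\hfill$\Box$\medskip}

\begin{document}

\title{The Vassiliev weight systems gained from Lie superalgebras.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vogel showed that Lie superalgebras give more Vassiliev invariants than
semi-simple Lie algebras do. We determine how many more: the basic classical
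superalgebras add $(1+o(1))\,n^4/768$ primitive weight systems in degree $n$.
Two thirds of these come from $D(2,1;\alpha)$ and one third from $F(4)$, while
$G(3)$ adds $(1+o(1))\,n^3/144$. Thus neither $F(4)$ nor $G(3)$ is redundant,
although Vogel's algebra $\Lambda$ cannot tell them from $sl_3$ and $sl_2$.
\end{abstract}

\section{Introduction.}

Lie theory is the main supplier of Vassiliev knot invariants. A Lie algebra with
an invariant metric gives weight systems, and the Kontsevich integral turns these
into invariants \cite{BN}. Lie superalgebras serve equally well \cite{Va}. The
series $gl(m|n)$ and $osp(m|2n)$ bring nothing that the classical Lie algebras do
not already span, but the passage to superalgebras is still a real gain.

\begin{theorem}[\cite{Vo}]
The weight systems of the superalgebras $D(2,1;\alpha)$ do not all lie in the
span of the weight systems of semi-simple Lie algebras.\rtb
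\end{theorem}

In \cite{Li} this result was refined to take account of the number of legs of a
diagram. Both papers use Vogel's algebra $\Lambda$, which acts on connected
diagrams, and acts on the weight systems of a simple superalgebra through a
character. Algebras with different characters are then separated by multiplying
with a suitable element of $\Lambda$ (see also \cite{KLS}).

There are two further exceptional superalgebras, $F(4)$ and $G(3)$. In \cite{PM}
their characters were shown to be those of $sl_3$ and $sl_2$, so this method says
nothing about them. Two questions remain. Do $F(4)$ and $G(3)$ contribute any
invariant of their own? And how large is the total gain? We know of no earlier
answer to either, and here we answer both.

Write $P_n$ for the primitive part of the algebra of chord diagrams in degree
$n\geq 2$. Let $\W_n^{\rm Lie}\subset\W_n^{\rm super}\subset P_n^*$ be the spaces
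of weight systems coming from the simple Lie algebras and from the basic classical
Lie superalgebras (section \ref{weights}). The latter fall into ten
\emph{families}: the series $sl$ and $osp$, the one-parameter family
$D(2,1;\alpha)$, and seven \emph{isolated} algebras
\[
G_2,\quad F_4,\quad E_6,\quad E_7,\quad E_8,\quad F(4),\quad G(3).
\]
For a family $L$, let $e_n(L)$ be the codimension in $\W_n^{\rm super}$ of the
span of the other nine families. Our results are these.

\begin{enumerate}
\item We construct diagrams which vanish for every family except $F(4)$, and
diagrams which vanish for every family except $G(3)$.
\item We show that asymptotically each of the eight exceptional families
contributes as much as its symmetry allows.
\begin{theorem}\label{main}
For each family $L$ in the table below,
\[
e_n(L)\ =\ (1+o(1))\,\frac{n^r}{r!\,\gamma}\qquad(n\to\infty).
\]
{\small
\[
\begin{array}{|c|ccc|ccccc|}\hline
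L&D(2,1;\alpha)&F(4)&G(3)&G_2&F_4&E_6&E_7&E_8\\ \hline
r&4&4&3&2&4&6&7&8\\
\gamma&48&96&24&12&1152&103680&2903040&696729600\\ \hline
\end{array}
\]}
Moreover,
\begin{equation}\label{gain}
\dim\W_n^{\rm super}-\dim\W_n^{\rm Lie}\ =\ (1+o(1))\,\frac{n^4}{768}.
\end{equation}
\end{theorem}
\end{enumerate}

For comparison, $\dim\W_n^{\rm Lie}$ itself grows faster than any polynomial,
because of the series $sl$ \cite{Da}. Our argument gives no rate for the error
terms, which suggests the following.

\begin{question}
Is $e_n(L)$ a quasi-polynomial in $n$, for large $n$, for each of these eight
families?
\end{question}

Section 2 collects what we need about diagrams, superalgebras and $\Lambda$.
Section 3 treats the exceptional families in turn, shows that for each of them the
values of connected diagrams can be multiplied, and ends with the count.

\section{Review of results.}

\subsection{Notation.}

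The ground field is $\C$. A \emph{diagram} is a graph with trivalent vertices,
each cyclically oriented, and unordered univalent vertices, called legs. Let
$\B_{l,u}$ be the span of the connected diagrams with $l$ loops and $u$ legs,
modulo the antisymmetry and IHX relations, and put
$\B=\bigoplus_{l,u\geq1}\B_{l,u}$. Elements of $\B_{l,u}$ will also be called
diagrams. Their degree is $l+u-1$. Averaging over the ways of placing the legs on
a circle identifies the degree $n$ part of $\B$ with $P_n$, for $n\geq2$
\cite{BN}. We write $w_u\in\B_{1,u}$ for the wheel with $u$ legs.

\subsection{Weight systems from Lie superalgebras.}\label{weights}

Let $L$ be a finite dimensional Lie superalgebra with a metric $\la\ ,\ \ra$, that
is, an even, supersymmetric, invariant, non-degenerate form. Let
$\Omega=\sum e_i\otimes e^i$ be its inverse, and put $q(x)=\la x,x\ra$. Given a
diagram $D$, place the tensor $\la[\ ,\ ],\ \ra$ at each trivalent vertex, $\Omega$
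on each internal edge and $x$ at each leg. Contraction gives an invariant
polynomial $f_D(x)$ on $L$, the \emph{value} of $D$. As usual, identities between
such polynomials may be checked on even elements with Grassmann coefficients, so
that no signs appear.

Let $K(L)\subset\B$ be the kernel of $D\mapsto f_D$, taken in each degree. It is
bigraded and does not depend on the scale of the metric. By the
Poincar\'e--Birkhoff--Witt theorem it is also the kernel of the universal weight
system, with values in the centre of $U(L)$. For a family, $K$ means the
intersection over its members.

\begin{defn}
The space $\W_n(L)\subset P_n^*$ of weight systems coming from $L$ is the
annihilator of $K(L)\cap P_n$. Its sum over the simple Lie algebras is
$\W_n^{\rm Lie}$, and its sum over the basic classical Lie superalgebras is
$\W_n^{\rm super}$.
\end{defn}

The basic classical superalgebras are the simple Lie algebras together with
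$sl(m|n)$ for $m\neq n$, $psl(n|n)$, $osp(m|2n)$, $D(2,1;\alpha)$, $F(4)$ and $G(3)$
\cite{K1}. For the simple Lie algebras and the last three, $\W_n(L)$ is spanned by
the scalars through which $P_n$ acts on finite dimensional irreducible modules,
since these separate the centre of $U(L)$.

\begin{lemma}[\cite{BN,Va}]\label{series}
A diagram in $\B$ which vanishes for $sl_N$ for all large $N$ vanishes for every
$sl(m|n)$, $m\neq n$, and every $psl(n|n)$. One which vanishes for $so_N$ for all
large $N$ vanishes for every $osp(m|2n)$.
\end{lemma}

\pf The value for $gl(m|n)$ is a universal polynomial in $m-n$ and the supertraces
$\str x^k$. The value for $osp(m|2n)$ is a universal polynomial in $m-2n$ and the
$\str x^{2k}$. For large $N$ the traces involved are algebraically independent, so
the hypothesis forces the polynomial to be zero. The identity matrix gives zero at
any trivalent vertex, so we may pass between $gl$, $sl$ and $psl$.\rtb

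From now on $L$ is a simple Lie algebra, $D(2,1;\alpha)$, $F(4)$ or $G(3)$. Fix a
Cartan subalgebra $H$, with even roots $\Delta_0$ and odd roots $\Delta_1$.
Restriction of invariant polynomials to $H$ is injective, and its image is fixed by
the Weyl group of the even part \cite{Se}. So we may regard $f_D$ as a polynomial
on $H$. For even $u$ the value of a wheel, which we denote by the same letter, is
\begin{equation}\label{wheel}
w_u(x)\ =\ \str(\ad x)^u\ =\ \sum_{\beta\in\Delta_0}\beta(x)^u-
\sum_{\beta\in\Delta_1}\beta(x)^u .
\end{equation}
This is the evaluation which gives the Alexander--Conway limit of the weight
system, in \cite{BNG} for Lie algebras and in \cite{Kr} for superalgebras. Define
the number $t$ by $w_2=2tq$. The Casimir element acts on $L$ by $2t$.

Summing over the ways of leaving one leg of $D$ free gives the gradient
$\nabla f_D$. If $x\in H$ then $\nabla f_D(x)$ commutes with $H$, so it lies in $H$
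and is the gradient of $f_D|_H$. Let $\{D,E\}$ be the sum of all ways of gluing one
leg of $D$ to one leg of $E$. Loop numbers add under this operation, and its value
is
\[
\{f_D,f_E\}\ =\ \la\nabla f_D,\nabla f_E\ra .
\]
Other tensor expressions will be read as diagrams in the same way.

\subsection{Vogel's algebra.}

Each algebra has an unordered triple of \emph{Vogel parameters} $(a,b,c)$,
proportional to the following.
\[
\begin{array}{|c|c||c|c||c|c|}\hline
sl_N&(-2,2,N)&F_4&(-2,5,6)&E_8&(-1,6,10)\\
so_N&(-2,4,N-4)&E_6&(-1,3,4)&F(4)&(-2,2,3)\\
G_2&(-3,4,5)&E_7&(-1,4,6)&G(3)&(-3,2,4)\\ \hline
\end{array}
\]
They are scaled so that $a+b+c=t$. For $D(2,1;\alpha)$ we have $t=0$, and the
triple is proportional to $(1,\alpha,-1-\alpha)$. Put
\[
\omega\ =\ (t+a)(t+b)(t+c).
\]

\begin{theorem}[\cite{Vo,Kn,PM}]\label{vogel}
There is a graded algebra $\Lambda$ acting on connected diagrams by insertion at a
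trivalent vertex. An element of degree $d$ adds $d$ loops and no legs. For each
algebra $L$ above there is a character $\chi_L$ with
$f_{\lambda D}=\chi_L(\lambda)f_D$. For every homogeneous polynomial
\[
p\ \in\ \C[t]\ \oplus\ \omega\,\C[a,b,c]^{S_3}
\]
there is a $\lambda\in\Lambda$ of the same degree with $\chi_L(\lambda)=p(a,b,c)$
for all these $L$.\rtb
\end{theorem}

We write $pD$ for $\lambda D$, for some choice of $\lambda$. Note that $F(4)$ has
the parameters of $sl_3$, and that $\omega=0$ for $G(3)$, as for $sl_2$.

\subsection{Ladders.}

Define two self-adjoint operators on the supersymmetric square $S^2L$:
\[
\Psi=-\sum\ad e_i\otimes\ad e^i,\qquad J(s)=\la\Omega,s\ra\,\Omega .
\]
Then $\Psi\Omega=2t\,\Omega$ and $J\Omega=(\sdim L)\,\Omega$. For $k\geq1$ the
operator $\Psi^k$ is, up to sign, the tensor of a ladder with $k$ rungs, which is
connected and has $k-1$ loops. Invariance of the metric gives
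\begin{equation}\label{rung}
\la\Psi(y\otimes y),z\otimes z\ra\ =\ -\la[y,z],[y,z]\ra\ =\ \la z,(\ad y)^2z\ra .
\end{equation}
For $sl_N$ and $so_N$, the usual decomposition of $S^2L$ shows that
\begin{equation}\label{cubic}
(\Psi-a)(\Psi-b)(\Psi-c)=0\quad\mbox{on }\Omega^\perp\subset S^2L
\end{equation}
(see \cite{Vo}). The next relation is familiar from the exceptional series
\cite{Cv,De,Vo}.

\begin{lemma}\label{quartic}
If $w_4=\kappa q^2$, then on $S^2L$
\[
\Psi^2-\frac t3\,\Psi\ =\ \frac\kappa3\,(2+J),
\]
and $\kappa\,(\sdim L+2)=10t^2$.
\end{lemma}

\pf Put $Y=\ad y$ and $Z=\ad z$, and let $T$ be the symmetric four-linear form with
$T(x,x,x,x)=w_4(x)$. Then $3T(y,y,z,z)=2\str(Y^2Z^2)+\str(YZYZ)$. By (\ref{rung}),
$\str(Y^2Z^2)=\la\Psi^2(y\otimes y),z\otimes z\ra$. Also
\[
\str(YZYZ)-\str(Y^2Z^2)=\tfrac12\str([Y,Z]^2)=t\,\la[y,z],[y,z]\ra .
\]
So $T(y,y,z,z)=\la(\Psi^2-\frac t3\Psi)(y\otimes y),z\otimes z\ra$. By hypothesis it
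also equals $\frac\kappa3(2\la y,z\ra^2+q(y)q(z))$. This is the first claim, and the
second follows on applying it to $\Omega$.\rtb

\section{The exceptional families.}

\subsection{Products.}

All seven isolated algebras satisfy
\begin{equation}\label{iso}
t\neq0,\qquad w_4=\kappa q^2,\qquad \kappa\neq0 .
\end{equation}
For the five Lie algebras this holds because their Weyl groups have no basic
invariant of degree four. For $F(4)$ and $G(3)$ it is read off from equations
(\ref{f4}) and (\ref{g3}) below. It allows us to replace a disjoint union by a
connected diagram.

\begin{lemma}\label{product}
Let $L$ be isolated, and take $D\in\B_{l,u}$ and $E\in\B_{l',v}$ with $u,v\geq2$.
There is a diagram $D*E\in\B_{l+l'+1,\,u+v}$ whose value for $L$ is $f_Df_E$, and
which vanishes for every algebra for which $D$ or $E$ vanishes.
\end{lemma}

\pf Write $f=f_D$ and $g=f_E$, and keep the form $T$ of Lemma \ref{quartic}. By
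(\ref{iso}) and Euler's identity,
\begin{eqnarray*}
3\,T(x,x,\nabla f,\nabla g)&=&\kappa\,q\,\{f,g\}+2\kappa uv\,fg,\\
\{w_4,\{f,g\}\}&=&4\kappa(u+v-2)\,q\,\{f,g\}.
\end{eqnarray*}
Both left sides are values of diagrams in $\B_{l+l'+1,u+v}$. Take the combination
which gives $fg$. For any algebra, $D$ and $E$ enter these two diagrams only through
the gradients of their values.\rtb

\subsection{$F(4)$.}

In suitable coordinates $x_1,x_2,x_3,y$ on $H$ the roots are \cite{K1}
\[
\Delta_0=\{\pm2x_i\pm2x_j\ (i<j),\ \pm2x_i,\ \pm2y\},\qquad
\Delta_1=\{\pm x_1\pm x_2\pm x_3\pm y\}.
\]
With $s=x_1^2+x_2^2+x_3^2$, equation (\ref{wheel}) gives
\begin{equation}\label{f4}
w_2=8(3s-y^2),\qquad w_4=16(3s-y^2)^2 .
\end{equation}
At the point $\xi=(1,0,0,\sqrt3)$ we have $q(\xi)=0$, but
\[
w_8(\xi)=10\cdot2^8+2(2\sqrt3)^8-8\left((1+\sqrt3)^8+(1-\sqrt3)^8\right)=19200 .
\]
We shall find an expression for $w_8$ which is valid throughout the series $sl$, and
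whose value for $F(4)$ vanishes at $\xi$.

Give $sl_N$ the trace form, so that $(a,b,c)=(-2,2,N)$ and $t=N$. Put
$m_k=\frac1N\operatorname{tr}x^k$, of weight $k$, so that $m_0=1$ and $m_1=0$. Say
that $D\in\B_{l,u}$ \emph{realises} a polynomial $F\in\C[m_2,m_3,\ldots]$ if
$f_D=N^{l+1}F$ for all large $N$. Then $tD$ realises $F$ too, so the realised
polynomials of a given weight form a vector space. The wheel $w_u$ realises
$\sum_k(-1)^k\binom uk m_km_{u-k}$. In particular $w_4$ and $w_6$ realise
\[
2m_4+6m_2^2\qquad\mbox{and}\qquad 2m_6+30m_2m_4-20m_3^2 .
\]
Since $\nabla m_k=\frac kN(x^{k-1}-m_{k-1})$, if $D$ and $E$ realise $F$ and $G$ then
$\{D,E\}$ realises $[F,G]$, where $[\ ,\ ]$ is the symmetric biderivation with
\[
[m_j,m_k]\ =\ jk\,(m_{j+k-2}-m_{j-1}m_{k-1}).
\]

\begin{lemma}\label{four}
Each of $m_4$ and $m_2^2$ is realised by a diagram whose value for $F(4)$ is a
constant multiple of $q^2$.
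\end{lemma}

\pf For $sl_N$ we have $(\Psi-N)(\Psi^2-4)=4NJ$. Indeed, both sides vanish on
$\Omega^\perp$ by (\ref{cubic}), and both multiply $\Omega$ by $4N(N^2-1)$. Also
$t^3-\omega/2=4N$. So the diagram
\[
\la\, x\otimes x,\ \Psi(\Psi-t)(t\Psi^2-t^3+\omega/2)(x\otimes x)\,\ra\ \in\ \B_{4,4}
\]
has value $8N^3q^2$, and realises $8m_2^2$. Combining it with $t^3w_4$ we realise
$m_4$. For $F(4)$, Lemma \ref{quartic} expresses every power of $\Psi$ through $1$,
$\Psi$ and $J$. Each of these, paired with $x\otimes x$ on both sides, gives a
multiple of $q^2$.\rtb

If $F$ has weight $u$ then $[m_2^2,F]=4u\,m_2F$. So $m_2^3$ and $m_2m_4$ are
realised. Using $w_6$ and $[m_4,m_4]=16(m_6-m_3^2)$, so are $m_6$ and $m_3^2$. Thus
every polynomial of weight six is realised.

In weight eight, the polynomials $[m_2^2,F]$ give all the multiples of $m_2$. Modulo
these,
\[
[m_4,m_2m_4]\equiv8m_4^2,\quad [m_4,m_3^2]\equiv24m_3m_5,\quad
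[m_4,m_6]\equiv24(m_8-m_3m_5).
\]
Hence every polynomial of weight eight has the form $[m_4,F_1]+[m_2^2,F_2]$, with
$F_1$ and $F_2$ of weight six. Apply this to the polynomial realised by $w_8$, and use
powers of $t$ to make the loop numbers agree. We obtain a diagram
\[
t^jw_8-\{Q_1,E_1\}-\{Q_2,E_2\}
\]
which vanishes for $sl_N$ for all large $N$, where $Q_1$ and $Q_2$ are the diagrams of
Lemma \ref{four}. For $F(4)$ the last two terms are divisible by $q$, because
$\nabla q^2=4qx$. So the value at $\xi$ is $19200\,t^j\neq0$. With Lemma
\ref{series}, this proves:

\begin{prop}\label{propf4}
Some diagram with eight legs vanishes for the series $sl$ but not for $F(4)$.\rtb
\end{prop}

\subsection{$G(3)$.}

Here $H$ has coordinates $x_1,x_2,x_3,y$ with $x_1+x_2+x_3=0$, and \cite{K1}
\[
\Delta_0=\{x_i-x_j\ (i\neq j),\ \pm x_i,\ \pm2y\},\qquad
\Delta_1=\{\pm x_i\pm y,\ \pm y\}.
\]
With $s$ as before,
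\begin{equation}\label{g3}
w_2=2(2s-3y^2),\qquad w_4=2(2s-3y^2)^2 .
\end{equation}
At $\xi=(1,-1,0,2/\sqrt3)$ we have $q(\xi)=0$ and
$w_6(\xi)=\frac{11864}{27}-\frac{11192}{27}\neq0$.

Since $\sdim G(3)=3$, we have $S^2L=\C\Omega\oplus\Omega^\perp$, and Lemma
\ref{quartic} gives $\kappa=2t^2$ and
\begin{equation}\label{spec}
(\Psi+t)(\Psi-\tfrac43t)=0\quad\mbox{on }\Omega^\perp .
\end{equation}
The point is that $\frac43t$ is not a Vogel parameter of any member of the two series
with $\omega=0$ and $t\neq0$. To exploit this, put $\theta(z)=(t+z)(t-2z)(2t+z)$ and
\begin{eqnarray*}
p(z)&=&z\,(z-2t)(z-t)\left(\omega-2t(t^2-z^2)\right)\\
&&\times\left(\omega-\theta(z)\right)\left(\omega-\theta(-z/2)\right)
\left(\omega-\theta(z-t)\right).
\end{eqnarray*}
This is homogeneous of degree $15$, with coefficients in $\C[t,\omega]$, and has no
constant term in $z$. So with $V=\nabla w_6$ we have a connected diagram
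\[
M\ =\ \la\,x\otimes x,\ p(\Psi)(V\otimes V)\,\ra\ \in\ \B_{16,12}.
\]

For $sl_N$ the parameters have the form $(a,-a,t)$, and $\omega=2t(t^2-a^2)$. For
$so_N$ they have the form $(a,-2a,t+a)$, and $\omega=\theta(a)$. In both cases $p$
vanishes at the three parameters and at $2t$. So $p(\Psi)=0$ by (\ref{cubic}), and $M$
vanishes.

For $G(3)$, where $\omega=0$, we have $p(2t)=p(-t)=0$. On the other hand
$p(\frac43t)\neq0$, since none of $\frac43t$, $-\frac23t$, $\frac13t$ is a root of
$\theta$. By (\ref{spec}), $p(\Psi)$ is therefore a non-zero multiple of $\Psi+t-tJ$:
the latter acts by $0$ on $\Omega$, by $0$ where $\Psi=-t$, and by $\frac73t$ where
$\Psi=\frac43t$. For $x\in H$ we have $[x,V]=0$, so by (\ref{rung}) $f_M$ is a
non-zero multiple of
\[
\la x,V\ra^2-q(x)\,q(V)\ =\ 36\,w_6^2-q\,\{w_6,w_6\}.
\]
This does not vanish at $\xi$. We have shown:

\begin{prop}\label{propg3}
The diagram $M$ vanishes for the series $sl$ and $osp$ but not for $G(3)$.\rtb
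\end{prop}

These two propositions cover the cases in which $\Lambda$ fails.

\begin{theorem}\label{separate}
For each isolated algebra $L$ there is a diagram which vanishes for the other nine
families but not for $L$.
\end{theorem}

\pf It is enough to find, for each other family, a diagram which vanishes for it and
not for $L$. The product of these nine diagrams, in the sense of Lemma \ref{product},
then has the required property.

Regard the parameters as points of the projective plane modulo $S_3$. The families
$sl$, $osp$ and $D(2,1;\alpha)$ lie on the lines $a+b=0$, $2a+b=0$ and $t=0$. The seven
isolated points are distinct, and the only incidence between them and these lines is
that $F(4)$ lies on the first.

Suppose $L\neq G(3)$, so that $\omega\neq0$ for $L$. Leaving aside the pair
$(F(4),sl)$, which is Proposition \ref{propf4}, choose a homogeneous symmetric
polynomial $g$ vanishing on the other family and not at $L$. Then $\omega g\,w_2$ will
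do.

Suppose $L=G(3)$. For the two series use Proposition \ref{propg3}. For
$D(2,1;\alpha)$ use $w_2$. For another isolated algebra, at which $\omega/t^3$ has the
value $\nu\neq0$, use $(\omega-\nu t^3)w_2$.\rtb

\begin{corollary}
The knot invariants obtained from the Kontsevich integral and the weight systems of
$F(4)$ are not all polynomials in those of the other nine families. The same is true of
$G(3)$.
\end{corollary}

\pf Composition with the Kontsevich integral is an injective algebra map from deframed
weight systems to knot invariants \cite{BN}. A product of weight systems of positive
degree vanishes on primitive elements. So any polynomial in the weight systems of the
other families vanishes on the diagram of Theorem \ref{separate}.\rtb

\subsection{$D(2,1;\alpha)$.}\label{d21}

We use the symmetric presentation of this family. The parameter is
$\sigma=(\sigma_1,\sigma_2,\sigma_3)$, with $\sigma_1+\sigma_2+\sigma_3=0$ and
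$\pi=\sigma_1\sigma_2\sigma_3\neq0$. The even part is $sl_2\oplus sl_2\oplus sl_2$, and
the odd part is the tensor product of the three standard modules. The component of the
odd bracket in the $i$-th summand carries the factor $\sigma_i$. The roots are
$\pm2x_i$ and $\pm x_1\pm x_2\pm x_3$. The metric is scaled so that
$\la x_i,x_j\ra=\sigma_i\delta_{ij}$ on $H^*$. Then $\Omega$ is polynomial in $\sigma$,
and the Vogel parameters are a fixed multiple of $\sigma$. From (\ref{wheel}),
\begin{equation}\label{dw4}
w_4\ =\ 24\Bigl(\sum_i x_i^4-2\sum_{i<j}x_i^2x_j^2\Bigr).
\end{equation}

\begin{lemma}\label{poly}
For $D\in\B_{l,u}$, the value $f_D(\sigma,x)$ is a polynomial, homogeneous of degree
$l-1$ in $\sigma$. It is invariant under sign changes of the $x_i$, and under
simultaneous permutations of the $\sigma_i$ and the $x_i$.
\end{lemma}

\pf Cut $l-1$ edges so as to leave a connected graph with one cycle. Orient the cycle,
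and orient everything else towards it. This writes $f_D$ as a supertrace built from
brackets and $l-1$ copies of $\Omega$, so it is polynomial. Multiplying $\sigma$ by a
scalar is the same, after rescaling the odd part, as multiplying $\Omega$ by that scalar.
This gives the degree. The symmetries are those of the Weyl group and of the
presentation.\rtb

The next lemma is due to Vogel \cite{Vo}. We include a proof to fix the constants.

\begin{lemma}\label{dcubic}
On $S^2L$ we have $(\Psi+4\sigma_1)(\Psi+4\sigma_2)(\Psi+4\sigma_3)=64\,\pi J$.
\end{lemma}

\pf We may take $\sigma$ generic. Choose the positive roots $2x_i$ and
$x_1\pm x_2\pm x_3$, so that $\rho=-x_1+x_2+x_3$. The square of a highest root vector
has weight $4x_1$. The irreducible module with this highest weight is typical, of
dimension $2^4\cdot3=48$ by Kac's formula \cite{K2}, and its Casimir eigenvalue is
$8\sigma_1$. By symmetry $S^2L$ has three composition factors of dimension $48$, with
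the distinct eigenvalues $8\sigma_i$. Together with $\C\Omega$ they exhaust
$\dim S^2L=145$. As $t=0$, the Casimir element acts on $S^2L$ by $-2\Psi$. So the left
side kills the three large summands and multiplies $\Omega$ by $64\pi$. So does the
right side, because $\sdim L=1$.\rtb

By Theorem \ref{vogel}, multiplication by any element of $\pi\,\C[\sigma]^{S_3}$ is
effected by $\Lambda$. This gives a substitute for Lemma \ref{product}.

\begin{lemma}\label{dproduct}
For $D\in\B_{l,u}$ and $E\in\B_{l',v}$ there is a diagram in $\B_{l+l'+5,\,u+v}$ whose
value for $D(2,1;\alpha)$ is $\pi^2f_Df_E$, and which vanishes for every family for which
$D$ vanishes.
\end{lemma}

\pf We may suppose that $E$ is a single graph. Cut an edge lying on a cycle of $E$. The
result is connected, and defines a tensor $C(x)\in L\otimes L$ with
$\la\Omega,C\ra=f_E$. Consider
\[
\Bigl\la\,\pi\prod_{i=1}^3(\Psi+4\sigma_i)\,
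(x\otimes\nabla f_D+\nabla f_D\otimes x),\ C\,\Bigr\ra .
\]
The term with $\Psi^k$ is a connected diagram with $l+l'-1+k$ loops, even when $k=0$.
Its coefficient is supplied by an element of $\Lambda$ of degree $6-k$. By Lemma
\ref{dcubic} the total value is $128u\,\pi^2f_Df_E$. The diagram $D$ enters only through
$\nabla f_D$, which gives the last claim.\rtb

Finally, consider Vogel's polynomial
\begin{equation}\label{kill}
\omega\ \prod(a+b)\ \prod(2a+b)\ \prod(3a-2t),
\end{equation}
where each product runs over the distinct images of its factor under $S_3$. It vanishes
for both series and for the seven isolated algebras, but not identically on $t=0$. Its
product with $w_4$ is thus a diagram which vanishes for every family except
$D(2,1;\alpha)$.

\subsection{The count.}

Fix one of the eight exceptional families. We attach to it a vector space $\Sigma$, a
polynomial $\pi$ on $\Sigma$, a finite group $\Gamma$ acting on $\Sigma\times H$, and a
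linear map $\varphi:\B\to\C[\Sigma\times H]$.

\begin{itemize}
\item For an isolated algebra, $\Sigma$ is a line with coordinate $\sigma$, and
$\pi=\sigma$. Put $\varphi(D)=\sigma^{l-1}f_D$ on $\B_{l,u}$. The group $\Gamma$ acts
trivially on $\Sigma$, and is generated on $H$ by the Weyl group and $-1$. It is the full
automorphism group of the root system $\Delta_0$, which has type $B_3+A_1$ for $F(4)$ and
$G_2+A_1$ for $G(3)$.
\item For $D(2,1;\alpha)$, $\Sigma$ is the plane of parameters, $\pi$ is as in section
\ref{d21}, and $\varphi(D)=f_D$. The group $\Gamma$ consists of the $48$ symmetries of
Lemma \ref{poly}.
\end{itemize}

In every case $\varphi$ preserves degree, $\dim(\Sigma\times H)=r+1$ and
$|\Gamma|=\gamma$, with $r$ and $\gamma$ as in Theorem \ref{main}. Put
\[
A=\C[\Sigma\times H]^\Gamma,\qquad Z=\C[\Sigma]^\Gamma,\qquad R=\varphi(\B),
\]
and let $I\subset R$ be the image of the diagrams which vanish for the other nine
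families. Subscripts will denote total degree. By duality,
\[
e_n(L)\ =\ \dim I_n .
\]

We have $R\subset A$. This needs comment only for $E_6$, whose Weyl group does not
contain $-1$. There $f_D$ is fixed by the Chevalley involution, which preserves the
metric and acts by $-1$ on $H$. No element of $\Gamma$ other than the identity acts on
$\Sigma\times H$ as a scalar, so Molien's formula gives
\begin{equation}\label{molien}
\dim A_n\ =\ (1+o(1))\,\frac{n^r}{r!\,\gamma}.
\end{equation}
This is the upper bound. For the lower bound, Theorems \ref{vogel} and \ref{separate},
Lemmas \ref{product} and \ref{dproduct}, and the polynomial (\ref{kill}) tell us that
\begin{equation}\label{rules}
\pi ZR\subset R,\qquad \pi^2RR\subset R,\qquad \pi^2IR\subset I,\qquad I\neq0 .
\end{equation}
So the span $S=\pi^3ZR$ is a graded subspace of $R$, closed under products and under
multiplication by $Z$. There are two steps. We first show that $S$ has the same field of
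fractions as $A$, and then that the denominators needed to express $A_n$ through $S$ have
degree $o(n)$. (A rank theorem for $gl_N$ is proved in \cite{CDV} by the related device
of a conductor, that is, a single denominator valid in all degrees. Ours are allowed to
grow.)

\medskip
\noindent{\bf\underline{Step 1.}}

\begin{lemma}\label{field}
The field $\mathcal F$ of ratios of elements of $S$ is $\C(\Sigma\times H)^\Gamma$.
\end{lemma}

\pf The field $\mathcal F$ is fixed by $\Gamma$ and contains $Z$ and $R$, and so all the
wheels. Let $z_1,\ldots,z_d$ be the squares of the positive roots. They are distinct
polynomials, and by (\ref{wheel})
\begin{equation}\label{powers}
w_{2k}\ =\ 2\sum_{i=1}^d\epsilon_iz_i^k\qquad(k\geq1),
\end{equation}
where $\epsilon_i$ is $1$ for an even root and $-1$ for an odd one. The coefficients of
$\prod_i(X-z_i)$ give a linear recurrence for this sequence. They are determined by the
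first $d$ instances of the recurrence, a linear system over $\mathcal F$ whose determinant
is $\prod_i2\epsilon_iz_i\prod_{i<j}(z_i-z_j)^2\neq0$. So they lie in $\mathcal F$.

It follows that $\C(\Sigma\times H)$ is Galois over $\mathcal F$. It is the splitting field
of $\prod_i(X^2-z_i)$, multiplied in the case of $D(2,1;\alpha)$ by $\prod_i(X-\sigma_i)$.
An element $g$ of the Galois group permutes the roots, and so acts linearly on $H^*$. It
fixes all the sums (\ref{powers}), so it preserves $\Delta_0$. For an isolated algebra it
also fixes $\sigma$, and hence $g\in\Gamma$.

For $D(2,1;\alpha)$, $g$ is a signed permutation of the $x_i$ together with a permutation of
the $\sigma_i$. After composing with an element of $\Gamma$ we may assume that it fixes each
$x_i$. It also fixes
\[
\{w_4,w_4\}\ =\ \sum_i\sigma_i\,(\partial w_4/\partial x_i)^2\ \in\ R .
\]
By (\ref{dw4}) the monomial $x_i^6$ occurs in the $i$-th square and in no other. So $g$ fixes
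each $\sigma_i$. In all cases the Galois group is $\Gamma$.\rtb

As $S$ is graded, any finite set of homogeneous elements of $\mathcal F$ has a common
denominator: a non-zero homogeneous $F\in S$ whose product with each of them lies in $S$.

\medskip
\noindent{\bf\underline{Step 2.}}

Because of the signs in (\ref{powers}), the wheels of a superalgebra have common zeros away
from the origin. We replace them by the power sums of the even roots alone,
\[
v_k\ =\ \sum_{\epsilon_i=1}z_i^k\ \in\ A_{2k}.
\]

\begin{lemma}\label{uniform}
There is a non-zero homogeneous $F\in S$ such that $Fv_k\in S$ for every $k\geq1$.
\end{lemma}

\pf There are unique rational functions $c_0,\ldots,c_{d-1}$ such that $\sum_jc_jz_i^j$ is
$\frac12$ when $\epsilon_i=1$ and is $0$ when $\epsilon_i=-1$. By uniqueness they are
homogeneous and $\Gamma$-invariant, so by Lemma \ref{field} they have a common denominator
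$F'\in S$. By (\ref{powers}), $v_k=\sum_jc_jw_{2(k+j)}$ for every $k\geq1$. Put $F=\pi^3F'$.
Then $Fv_k=\sum_j(F'c_j)(\pi^3w_{2(k+j)})$ lies in $S$.\rtb

Now fix $k$. The polynomials $v_k,\ldots,v_{k+d-1}$ have no common zero on $H$ except the
origin. For at any other point some even root is non-zero. Collecting equal non-zero values of
the $z_i$ over the even roots, with their positive multiplicities, we see from the Vandermonde
determinant that $d$ consecutive power sums cannot all vanish. Likewise the homogeneous elements
of positive degree in $Z$ have no common zero on $\Sigma$ except the origin. Hence
$\C[\Sigma\times H]$ is a finite module over the Noetherian ring $Z[v_k,\ldots,v_{k+d-1}]$, and
so is its submodule $A$. Choose homogeneous generators $g_1,\ldots,g_e$ of this submodule, and a
common denominator $G\in S$ for them.

Suppose $m\leq2kN$. Then $A_m$ is spanned by products $\zeta\,g_i\,v_{j_1}\cdots v_{j_s}$ with
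$\zeta\in Z$ and $s\leq N$, because each factor $v_j$ has degree at least $2k$. Moreover
\[
GF^N\cdot\zeta\,g_i\,v_{j_1}\cdots v_{j_s}\ =\
\zeta\,(Gg_i)\,(Fv_{j_1})\cdots(Fv_{j_s})\,F^{N-s}\ \in\ S .
\]
Fix a non-zero homogeneous $h\in I$. By (\ref{rules}),
\[
\pi^2h\,G\,F^N\,A_m\ \subset\ I\qquad(m\leq2kN).
\]
Given $n$, take $N=\lceil n/2k\rceil$ and $m=n-N\deg F-\deg(\pi^2hG)$. Then
$\dim I_n\geq\dim A_m$. For $2k>\deg F$, equation (\ref{molien}) gives
\[
\liminf_{n\to\infty}\frac{\dim I_n}{\dim A_n}\ \geq\ \Bigl(1-\frac{\deg F}{2k}\Bigr)^r .
\]
The polynomial $F$ does not depend on $k$, so we may let $k$ tend to infinity. Since
$I\subset R\subset A$, we have proved:

\begin{theorem}\label{count}
For each of the eight exceptional families, both $e_n(L)=\dim I_n$ and $\dim\W_n(L)=\dim R_n$ are
equal to $(1+o(1))\,n^r/(r!\,\gamma)$.\rtb
\end{theorem}

\begin{corollary}
Equation (\ref{gain}) holds, and Theorem \ref{main} is proved.
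\end{corollary}

\pf By Lemma \ref{series} and duality, $\dim\W_n^{\rm super}-\dim\W_n^{\rm Lie}$ is the dimension
of the image in
\[
R_n(D(2,1;\alpha))\oplus R_n(F(4))\oplus R_n(G(3))
\]
of the elements of $P_n$ which vanish for all simple Lie algebras. This image contains the direct
sum of the three spaces $I_n$. By Theorem \ref{count} its dimension is
\[
\Bigl(\frac1{1152}+\frac1{2304}+o(1)\Bigr)n^4\ =\ (1+o(1))\,\frac{n^4}{768}.
\]
\rtb

\end{document}
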